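\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Optimal exponents for $L^p$ cohomology]{Optimal exponents in the de Rham theorems for $L^p$ cohomology on subanalytic singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Valette proved that the $L^p$ cohomology of a bounded subanalytic manifold $M$ is its singular cohomology for $p$ close to $1$ and, if the frontier has codimension at least two, the intersection cohomology of its closure for $p$ large. We make both ranges explicit. If the inner balls of radius $r\le1$ have volume at least $cr^N$, the first isomorphism holds for $p<N/(N-1)$ and the second for $p\ge N$. Every $M$ admits such an $N$. More precisely, we find the optimal range of $p$ in each degree in terms of $N$ and $\dim M$, endpoints included. Poincar\'e duality statements follow in the corresponding ranges.
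\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ cohomology of the regular part of a singular space depends on the metric, and one wants to know for which $p$ it is determined by the topology. For conical singularities and horns, the answer comes from the computations of Cheeger \cite{C} and Youssin \cite{Y}. General subanalytic singularities have no such simple metric model. Valette treated them for $p=\infty$ \cite{Vinf} and $p=1$ \cite{V1}, and Shartser studied large $p$ on semialgebraic sets \cite{Sh}. Our starting point is the following result.

\begin{thm}[{\cite[Theorems 2.9 and 2.10]{V}}]\label{thm_V}
Let $M\subset\R^n$ be a bounded subanalytic submanifold of dimension $m$, with closure $X$. There is $\ep>0$ such that, for all $j$:
\begin{enumerate}[(i)]
\item $H^j_p(M)\simeq H^j(M)$ if $1\le p<1+\ep$;
\item $H^j_p(M)\simeq I^\bt H^j(X)$ if $1/\ep<p\le\infty$ and $\dim (X\setminus M)\le m-2$.
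\end{enumerate}
\end{thm}

Here $I^\bt H^j$ is intersection cohomology in the top perversity. The number $\ep$ comes from \L ojasiewicz's inequality applied to the Jacobians of auxiliary retractions, and no value is given for it. The later Hodge theory of \cite{Vhodge} is likewise stated for $p$ large or close to $1$.

We show that one intrinsic quantity controls both ranges. Suppose that the balls of radius $r\le1$ for the inner distance of $M$ have volume at least $cr^N$. Then
\[
\text{(i) holds for } 1\le p<\frac{N}{N-1},\qquad \text{and (ii) holds for } N\le p\le\infty .
\]
Theorems \ref{thm_small} and \ref{thm_large} give a range in each degree, and Theorem \ref{thm_sharp} shows that none of these ranges can be enlarged. Optimality refers to the class of all manifolds with given $m$ and $N$; on a particular manifold the isomorphisms may persist for more exponents.

Every $M$ satisfies the volume condition for some $N$, so these results contain Theorem \ref{thm_V}. We assume neither volume doubling nor a scale invariant Poincar\'e inequality. For instance, $N=m$ for the regular part of any complex projective variety, whatever its singularities.

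We use the cases $p=1$ and $p=\infty$ of Theorem \ref{thm_V}, together with Valette's results on Lipschitz geometry, but not his estimates for the other exponents. The main step is the construction of an operator, homotopic to the identity, that turns $L^p$ forms of degree $j$ into bounded forms when $p>N-j+1$.

\subsection*{Organization of the article}
Section \ref{sect_frame} lists the facts we quote and states the results. In section \ref{sect_lip} we cut $M$ into cells with logarithmic coordinates, in which translations and dilations glue into Lipschitz mappings of $M$. The translations are used in section \ref{sect_morrey} to derive a Morrey estimate for functions from volume growth alone. In section \ref{sect_op} we apply this estimate to the coefficients of an averaged form, and obtain the operator by dilating. Section \ref{sect_proof} proves the de Rham theorems and ends with the examples showing optimality.

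\section{Framework and main results}\label{sect_frame}

\subsection{Some notations}
Throughout, $M\subset\R^n$ is a bounded subanalytic $C^\infty$ submanifold of dimension $m\ge2$, with the induced Riemannian metric. It need not be orientable. We put $X=cl(M)$ and $\delta M=X\setminus M$. The inner (length) distance of $M$ is $d_M$, its balls are $B_M(x,r)$, and $B(x,r)$ is a Euclidean ball.

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Constants may depend on $M$, on the exponents and on the cell decomposition in use. They never depend on the points, radii, functions or forms being estimated. The letter $c$ denotes a small positive constant.

\subsection{The subanalytic category}
\emph{Definable} means globally subanalytic. We need the following known facts.

\begin{enumerate}[(S1)]
\item If $A\subset\R^n$ is definable with empty interior, a definable bi-Lipschitz homeomorphism of $\R^n$ maps $A$ into the union of the graphs of finitely many definable Lipschitz functions $\R^{n-1}\to\R$ (\cite{Vlt}; see \cite[Corollary 2.4]{Vreg} and \cite[Lemma 2.1.5]{Vinf}).
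\item Given a definable $f:\R^n\to[0,\infty)$, there is a finite definable partition on each piece of which $f$ is $\sim$ to a product of rational powers of distances to definable sets (\cite{Vlt}; see \cite[Proposition 2.2.1]{Vinf}).
\item Given a definable family of sets, there is a definable family of arcs joining, inside each fiber, any two points of the same connected component of that fiber. In a definable family of functions of one variable, each function is $C^1$ and monotonic on the intervals cut out by a bounded number of points. These follow from Hardt's triviality theorem and cell decomposition \cite{vdD}.
\item If $U\subset\R^m$ is bounded, open, connected and subanalytic, and $1\le p<\infty$, then $|f-f_U|_{L^p(U)}\le C_{U,p}|df|_{L^p(U)}$ for $f\in W^{1,p}(U)$, where $f_U$ is the mean of $f$ \cite{VV}.
\end{enumerate}

\subsection{$L^p$ cohomology}
We denote the $L^p$ norm on $M$ by $|\cdot|_p$ and set $\|\omega\|_p=|\omega|_p+|d\omega|_p$. The smooth $j$-forms with $\|\omega\|_p<\infty$ make up a complex $\Omega^j_p(M)$, whose cohomology is $H^j_p(M)$. Since $M$ has finite volume, these complexes decrease as $p$ grows. Forgetting integrability gives the \emph{natural map} $H^j_p(M)\to H^j(M)$. We shall use:

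\begin{enumerate}[(H1)]
\item For $1\le p\le\infty$, the inclusion of $\Omega^\bullet_p(M)$ in the complex of $L^p$ forms with $L^p$ weak differential is an isomorphism in cohomology \cite[Corollary 3.6]{V}.
\item The natural map $H^j_1(M)\to H^j(M)$ is bijective for all $j$ (\cite{V1}, \cite[Theorem 6.4]{V}).
\end{enumerate}

\subsection{Intersection homology}
Suppose that $\dim\delta M\le m-2$, so that $X$ is a compact pseudomanifold. A subanalytic singular $j$-chain $\zeta$ of $X$, with real coefficients, is \emph{allowable} if
\[
\dim(|\zeta|\cap\delta M)\le j-2\quad\text{and}\quad\dim(|\pa\zeta|\cap\delta M)\le j-3,
\]
where $\dim\emptyset=-\infty$. These are the chains of top perversity for a Whitney stratification whose open strata make up $M$. Their homology $I^\bt H_j(X)$ is independent of the stratification \cite{GM}, and $I^\bt H^j(X)$ is its dual.

\begin{enumerate}[(H3)]
\item[(H3)] Integration over allowable cycles induces an isomorphism $H^j_\infty(M)\to I^\bt H^j(X)$ \cite[Theorem 1.2.2 and section 4.3]{Vinf}.
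\end{enumerate}

In \cite{Vinf} this is stated for the whole regular locus of $X$. By (H1) that locus has the same $L^\infty$ cohomology as $M$, because a closed subanalytic set of codimension at least two is removable for bounded forms with bounded weak differential.

\subsection{Volume growth}
\begin{dfn}
Let $N\ge m$ be a real number. We say that $M$ \emph{satisfies $(V_N)$} if
\[
\vol B_M(x,r)\gtrsim r^N\qquad\text{for all } x\in M \text{ and } 0<r\le1 .
\]
\end{dfn}

The next proposition, proved in section \ref{sect_N}, describes the scope of this condition.

\begin{pro}\label{pro_N}
\begin{enumerate}[(i)]
\item $M$ satisfies $(V_N)$ for some $N$.
\item If $M$ satisfies $(V_N)$, then $W^{1,p}(M)\subset L^\infty(M)$ for all $p>N$. Conversely, this inclusion for some $p<\infty$ implies $(V_p)$.
\item If $M$ has bounded mean curvature and $\dim\delta M\le m-2$, then $M$ satisfies $(V_m)$.
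\end{enumerate}
\end{pro}

Assertion (iii) applies to the regular part of a complex projective variety of pure dimension. Indeed, it is a minimal submanifold of projective space, which has a real algebraic isometric embedding in some $\R^n$.

\subsection{The de Rham theorems}

\begin{thm}\label{thm_small}
Assume $(V_N)$. Let $1\le k\le m-1$ and
\[
1\le p<1+\frac1{N-m+k}.
\]
Then the natural map $H^j_p(M)\to H^j(M)$ is bijective for $j\le k$ and injective for $j=k+1$. If $p<\frac N{N-1}$, it is bijective for every $j$.
\end{thm}

For the second theorem, set
\[
p_j=N-j+2\quad(2\le j<m),\qquad p_m=2,\qquad p_1=p_2,\qquad p_0=1 .
\]

\begin{thm}\label{thm_large}
Assume $(V_N)$ and $\dim\delta M\le m-2$. If $p_j\le p\le\infty$, the inclusion of complexes induces an isomorphism $H^j_\infty(M)\to H^j_p(M)$, and hence
\[
H^j_p(M)\simeq I^\bt H^j(X).
\]
If $p\ge N$, this holds for every $j$.
\end{thm}

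\begin{thm}\label{thm_sharp}
Let $m\ge2$ and let $N\ge m$ be rational. Among the bounded oriented semialgebraic $m$-manifolds satisfying $(V_N)$ and $\dim\delta M\le m-2$, there is:
\begin{enumerate}[(i)]
\item for each $1\le k\le m-1$, one for which the natural map is not onto in degree $k$ and not injective in degree $k+1$, for all $p\ge1+\frac1{N-m+k}$;
\item for each $1\le j\le m$, one for which $H^j_\infty(M)\to H^j_p(M)$ fails to be bijective for all $1\le p<p_j$.
\end{enumerate}
\end{thm}

\subsection{Poincar\'e duality}
Corollaries 2.11 and 2.12 of \cite{V} now hold in explicit ranges.

\begin{cor}
Let $M$ be oriented and satisfy $(V_N)$, with $\dim\delta M\le m-2$, and let $\frac1p+\frac1q=1$. Assume either that $q>N$, or that $j\le m-2$ and $q\ge N-m+j+2$. Then
\[
H^j_p(M)\simeq H^{m-j}_q(M)
\]
if and only if $H^j(M)\simeq I^0H^j(X)$. This is always the case when $j<m-1-\dim\delta M$.
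\end{cor}

\begin{proof}
Theorems \ref{thm_small} and \ref{thm_large} identify the two groups with $H^j(M)$ and $I^\bt H^{m-j}(X)$ (for $j=0$ the first identification is trivial). The latter is isomorphic to $I^0H^j(X)$ by Goresky--MacPherson duality \cite{GM}. If $j<m-1-\dim\delta M$, the chains of perversity $0$ and dimension at most $j+1$ are exactly the chains of $M$.
\end{proof}

\section{Lipschitz properties of subanalytic sets}\label{sect_lip}

The inductive use of (S1) and (S2), and the lifting of mappings to the bands between Lipschitz graphs, follow \cite{Vlt,Vinf,V}. What we add is a choice of coordinates in which the logarithms of all the relevant lengths are homogeneous functions, up to bounded errors.

\subsection{Towers}
\begin{dfn}
We define by induction on $k$ a \emph{tower} $P\subset\R^k$, its \emph{cells} $\sigma$, their \emph{types} $I(\sigma)\subset\{1,\dots,k\}$, and homeomorphisms $u=(u_i)_{i\in I(\sigma)}:\sigma\to\R^{I(\sigma)}$. A function $f\ge0$ is called \emph{homogeneous on $\sigma$} if either $f\equiv0$ on $\sigma$, or $f\sim e^{-\varphi(u)}$ on $\sigma$ with $\varphi$ Lipschitz and $\varphi(\lambda u)=\lambda\varphi(u)$ for $\lambda\ge0$.

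The tower in $\R^0$ is a point. A tower in $\R^k$ is given by a tower $P'\subset\R^{k-1}$ and definable Lipschitz functions $\xi_0\le\dots\le\xi_\mu$ on $\R^{k-1}$, such that each $h_i=\xi_{i+1}-\xi_i$ is homogeneous on each cell of $P'$. It is the set
\[
P=\{(x',x_k):x'\in P',\ \xi_0(x')\le x_k\le\xi_\mu(x')\}.
\]
Its cells over a cell $\sigma'$ of $P'$ are the graphs of the $\xi_i$, of type $I(\sigma')$, and the nonempty bands $\xi_i<x_k<\xi_{i+1}$, of type $I(\sigma')\cup\{k\}$. They inherit the coordinates of $\sigma'$. On a band we add
\[
u_k=\log(a_k/b_k),\qquad\text{where } a_k=x_k-\xi_i(x'),\quad b_k=\xi_{i+1}(x')-x_k .
\]
We also put $\ell_k(x)=\min_i|x_k-\xi_i(x')|$.
\end{dfn}

A tower in $\R^n$ thus carries Lipschitz functions $\ell_1,\dots,\ell_n$. On a cell $\sigma$ we have $\ell_k=\min(a_k,b_k)>0$ if $k\in I(\sigma)$, and $\ell_k=0$ otherwise. Sums, products and minima of homogeneous functions are homogeneous, as are all powers of positive ones.

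\begin{thm}\label{thm_tower}
Let $B\subset\R^n$ be bounded. Given finitely many definable sets $A\subset\R^n$ and definable functions $f:\R^n\to[0,\infty)$, there are a definable bi-Lipschitz homeomorphism $H$ of $\R^n$ and a tower $P\supset H(B)$ such that each $H(A)\cap P$ is a union of cells and each $f\circ H^{-1}$ is homogeneous on each cell.
\end{thm}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Apply (S2) to the functions $f$. Refine the partition so that, on each piece, every $f$ and every distance involved vanishes either everywhere or nowhere, and add the pieces to the sets $A$. Where the distance to a set is positive, it equals the distance to the topological boundary of that set. We may therefore assume that the functions are $\dist(\cdot,W)$, for finitely many definable sets $W$ with empty interior.

By (S1), after a definable bi-Lipschitz homeomorphism, the sets $W$ and the boundaries of the sets $A$ lie in the graphs of finitely many definable Lipschitz functions $\xi_i$. Adding two constants and taking minima and maxima, we may assume that $\xi_0\le\dots\le\xi_\mu$ and that $B$ lies between $\xi_0$ and $\xi_\mu$. Put $W_i=\{x':(x',\xi_i(x'))\in W\}$. As the $\xi_i$ are Lipschitz,
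\begin{equation}\label{eq_dist}
\dist(x,W)\sim\min_{i:\,W_i\ne\emptyset}\big(|x_n-\xi_i(x')|+\dist(x',W_i)\big).
\end{equation}
Apply the induction hypothesis to the projection of $B$, the functions $|\xi_i-\xi_{i'}|$ and $\dist(\cdot,W_i)$, and the sets
\[
\{x':(x',\xi_i(x'))\in A\},\qquad\{x':(x',\tfrac12(\xi_i+\xi_{i+1})(x'))\in A\}.
\]
It yields a homeomorphism $H'$ and a tower $P'$. After composing with $H'\times Id$, the $\xi_i$ define a tower over $P'$. An open vertical segment between consecutive graphs avoids the boundary of $A$. So it is contained in $A$ or disjoint from $A$, according to the position of its midpoint. Hence $A\cap P$ is a union of cells.

On a band we have $a_n=h_i/(1+e^{-u_n})$ and $b_n=h_i/(1+e^{u_n})$, which are homogeneous. Each $|x_n-\xi_{i'}|$ is the sum of one of these and of a nonnegative difference of two $\xi$'s. On a graph it is such a difference. By \eqref{eq_dist}, $\dist(\cdot,W)$ is homogeneous on every cell.
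\end{proof}

We apply this theorem with $B=X$ and with $M$ and $X$ among the sets $A$. We then pull everything back by $H$, keeping the same letters. So $M$ and $\delta M$ are unions of cells of a compact set $P$. The $m$-dimensional cells in $M$ are open in $M$ and cover it up to a null set.

For $I\subset\{1,\dots,n\}$ we write $\ell_I=\prod_{k\in I}\ell_k$. We denote by $s_1\ge\dots\ge s_n$ the functions $\ell_k$ arranged in decreasing order at each point, and put $s_0=1$, $s_{n+1}=0$. The $s_i$ are Lipschitz, and $\{s_i=0\}$ is the union of the cells of dimension less than $i$.

\begin{lem}\label{lem_cell}
\begin{enumerate}[(i)]
\item If $x,y\in P$, $\ell_k(x)>0$ and $|x-y|\le c\,\ell_k(x)$, then $\ell_k(y)\sim\ell_k(x)$ and $|u_k(x)-u_k(y)|\lesssim|x-y|/\ell_k(x)$.
\item On a cell $\sigma$ we have $\ell_k\sim e^{-\varphi_k(u)}$ for $k\in I(\sigma)$, where $\varphi_k$ is Lipschitz, positively homogeneous of degree one, and $\varphi_k(u)\ge|u_k|$. The chart $u$ is locally bi-Lipschitz, and the length element of $\sigma$ is $\sim\sum_k\ell_k|du_k|$.
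\item If $\dim\sigma=j$ and $\Phi\ge0$ is a Borel function, then for the $j$-dimensional measure
\[
\int_\sigma\Phi(s_1,\dots,s_j)\lesssim\int_{C\ge y_1\ge\dots\ge y_j>0}\Phi(y)\,dy .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The statements are bi-Lipschitz invariant, so we may take $H=Id$. In (i), the two points lie between the same two graphs at level $k$, and $a_k,b_k$ are Lipschitz and at least $\ell_k$.

On a band, $\ell_k=h_i/(1+e^{|u_k|})$, where $h_i\sim e^{-\varphi}$ depends only on the preceding coordinates. Since $h_i$ is bounded and $\varphi$ is homogeneous, $\varphi\ge0$. Take $\varphi_k=\varphi+|u_k|$. Next, $dx_k=(a_kb_k/h_i)\,du_k+O(|dx'|)$ on a band, with $a_kb_k/h_i\sim\ell_k$, while $dx_k=O(|dx'|)$ on a graph. This gives (ii) by induction.

The map $u\mapsto(\ell_k)_{k\in I(\sigma)}$ is triangular and at most $2^j$-to-one, and $|\pa\ell_k/\pa u_k|\sim\ell_k$ almost everywhere. Its Jacobian is thus $\sim\ell_{I(\sigma)}$, which is $\sim$ to the volume density of $\sigma$. This gives (iii).
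\end{proof}

Fix a Lipschitz function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\eta>0$ put $\chi_{i,\eta}=\chi(s_i/\eta)$. By (iii),
\begin{equation}\label{eq_cutoff}
\vol(M\cap\{s_{m-1}\le2\eta\})\lesssim\eta^2,\qquad|d\chi_{m-1,\eta}|_1\lesssim\eta,\qquad|d\chi_{m-1,\eta}|_2\lesssim1 .
\end{equation}

\subsection{Translations and dilations}
For $\lambda\ge1$ and $v\in\R^n$, let $G_{\lambda,v}$ be the bijection of $P$ that preserves each cell $\sigma$ and acts on it by $u_k\mapsto\lambda u_k+v_k$, $k\in I(\sigma)$. We write
\[
G_v=G_{1,v}\qquad\text{and}\qquad F_\lambda=G_{\lambda,0}.
\]
Then $G_vG_{v'}=G_{v+v'}$. Since the functions $e^{u_k}$ are definable, $G_vx$ is a definable function of $(e^{v_1},\dots,e^{v_n},x)$.

\begin{lem}\label{lem_G}
The map $(\lambda,v,x)\mapsto G_{\lambda,v}x$ is Lipschitz on bounded subsets of $[1,\infty)\times\R^n\times P$. For $v,v'\in[-1,1]^n$, the $G_v$ are uniformly bi-Lipschitz, $\ell_k\circ G_v\sim\ell_k$, and for $x,y\in M$
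\begin{equation}\label{eq_slide}
d_M(G_vx,G_{v'}y)\lesssim d_M(x,y)+\sum_k\ell_k(x)|v_k-v'_k| .
\end{equation}
\end{lem}

\begin{proof}
For the first claim we may take $H=Id$. Assume it for the corresponding map $G'$ of $P'\subset\R^{k-1}$. Define $\nu_i(x)\in[0,1]$ by $h_i\nu_i=\min(\max(x_k-\xi_i,0),h_i)$, with $\nu_i=0$ where $h_i=0$. The $k$-th coordinate of $G_{\lambda,v}x$ is
\[
\xi_0(G'x')+\sum_i\vartheta(\nu_i(x))\,h_i(G'x'),\qquad\text{where }\ \vartheta(\nu)=\frac{e^{v_k}\nu^\lambda}{e^{v_k}\nu^\lambda+(1-\nu)^\lambda}.
\]
The function $\vartheta$ takes values in $[0,1]$ and is Lipschitz in $(\lambda,v_k,\nu)$ on bounded sets. On each cell, $h_i$ is zero or $\sim e^{-\varphi}$, and $\varphi(\lambda u+v)\ge\varphi(u)-C|v|$ because $\varphi\ge0$. Hence $h_i\circ G'\lesssim h_i$. Finally, $h_i$ and $h_i\nu_i$ are Lipschitz, so that
\[
h_i(x')\,|\nu_i(x)-\nu_i(y)|\le|(h_i\nu_i)(x)-(h_i\nu_i)(y)|+|h_i(x')-h_i(y')|\lesssim|x-y| .
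\]
These three facts show that each term of the sum is Lipschitz.

The inverse of $G_v$ is $G_{-v}$, and $\ell_k\circ G_v\sim\ell_k$ since $\varphi_k$ is Lipschitz. For \eqref{eq_slide}, join $G_vx$ to $G_{v'}x$ by a segment in the coordinates $u$ of their cell. Then follow the image under $G_{v'}$ of a path from $x$ to $y$.
\end{proof}

\section{A Morrey estimate}\label{sect_morrey}

\subsection{Dirichlet growth}
The following is an analogue of Morrey's Dirichlet growth theorem \cite{Mo}. The classical proof uses a Poincar\'e inequality on balls, which we do not have. We replace it by an induction on the number of directions in which $M$ can be translated at the given scale.

\begin{thm}\label{thm_morrey}
Assume $(V_N)$, and let $1\le p<\infty$ and $0<\kappa\le1$. Let $f$ be a locally Lipschitz function on $M$ such that
\begin{equation}\label{eq_growth}
\int_{M\cap B(z,t)}|df|^p\le t^{N-p+\kappa p}\qquad\text{for all } z\in M \text{ and } t>0 .
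\end{equation}
Then $|f(x)-f(y)|\lesssim d_M(x,y)^\kappa$ whenever $d_M(x,y)\le1$.
\end{thm}

\begin{proof}
We prove the following by decreasing induction on $i$.

\smallskip
$(\mathrm A_i)$ \emph{There is $c_i>0$ such that the conclusion holds when $d_M(x,y)<c_is_i(x)$.}
\smallskip

Since $s_{m+1}=0$ on $M$, $(\mathrm A_{m+1})$ is vacuous. The theorem follows from $(\mathrm A_0)$ by cutting a path into boundedly many pieces.

Assume $(\mathrm A_{i+1})$. Fix $x\in M$ with $s_i(x)>0$, a set $E$ of $i$ indices $k$ with $\ell_k(x)\ge s_i(x)$, and $0<r\le c_is_i(x)$. Write $u_E=(u_k)_{k\in E}$ and
\[
V_t=\{v\in\R^E:|v_k|\le t/\ell_k(x)\text{ for }k\in E\}\subset\R^n .
\]
Below, all radii are $\lesssim r$ and all points are at distance $\lesssim r$ from $x$, with constants independent of $c_i$. We take $c_i$ so small that $r\le1$, that all the boxes $V_t$ used lie in $[-1,1]^n$, and that Lemma \ref{lem_cell} (i) applies to all these points for $k\in E$.

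\smallskip
\noindent{\bf Step 1.} \emph{If $u_E(y)=u_E(z)$ and $d_M(y,z)<t$, then $|f(y)-f(z)|\lesssim t^\kappa$.}

The points $y$ and $z$ lie in the same component of $M\cap B(y,t)$. Join them there by an arc $\gamma$ from the family given by (S3), and set
\[
\tilde\gamma(\tau)=G_{u_E(y)-u_E(\gamma(\tau))}\,\gamma(\tau).
\]
This arc joins $y$ to $z$ in $M$, and $u_E$ is constant along it. Its diameter is $\lesssim t$, by Lemma \ref{lem_cell} (i) and \eqref{eq_slide}. It again belongs to a fixed definable family. So, up to finitely many points, it is the union of a bounded number of open $C^1$ arcs, each lying in one cell, along which the ambient coordinates and the $a_k,b_k$ are $C^1$ and monotonic. Each of these arcs has length $\lesssim t$. As $f$ is continuous, it suffices to bound the increment of $f$ along a compact subarc $\Gamma$ of one of them.

Let $\sigma$ be the cell containing $\Gamma$. If $I(\sigma)=E$, then $\Gamma$ is a point. Otherwise $\rho=\max_{k\notin E}\ell_k$ is positive on $\Gamma$, and there $s_{i+1}\gtrsim\rho_t:=\min(\rho,t)$. Cut $\Gamma$ into consecutive arcs, each of length $c\rho_t(w)$ where $w$ is its initial point, the last one possibly shorter. For $c$ small, $(\mathrm A_{i+1})$ applies to each of them, and $\rho_t\sim\rho_t(w)$ along it. The increment of $f$ along $\Gamma$ is therefore
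\[
\lesssim t^\kappa+\int_\Gamma\rho_t^{\kappa-1}\lesssim t^\kappa+\int_\Gamma\rho^{\kappa-1}.
\]
Now use Lemma \ref{lem_cell} (ii), the constancy of $u_E$, and $\ell_k=\min(a_k,b_k)\le\rho$ for $k\in I(\sigma)\setminus E$. Summing over these $k$,
\[
\int_\Gamma\rho^{\kappa-1}\lesssim\sum_k\int_\Gamma\ell_k^\kappa|du_k|\le\sum_k\int_\Gamma\big(a_k^{\kappa-1}|da_k|+b_k^{\kappa-1}|db_k|\big)\lesssim t^\kappa .
\]
The last inequality holds because $a_k$ and $b_k$ are monotonic and vary by $\lesssim t$.

\smallskip
\noindent{\bf Step 2.} For $y\in B_M(x,r)$ and $t\le r$, let $f_t(y)$ be the mean of $f(G_vy)$ over $v\in V_t$. We claim that, for every measurable $B\subset B_M(y,2t)$ with $\vol B\gtrsim t^N$,
\begin{equation}\label{eq_mean}
\frac1{\vol B}\int_B|f-f_t(y)|\lesssim t^\kappa .
\end{equation}

Let $z\in B$ and $w=u_E(y)-u_E(z)$, so that $w\in V_{Ct}$. For $v\in V_t$, the points $G_vy$ and $G_{v+w}z$ have the same $u_E$, and they are at inner distance $\lesssim t$ by \eqref{eq_slide}. Step 1 gives
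\[
|f_t(y)-f(z)|\lesssim t^\kappa+\frac1{|V_{(C+1)t}|}\int_{V_{(C+1)t}}|f(G_vz)-f(z)|\,dv .
\]
Fix $v\in V_{(C+1)t}$. The paths $\tau\mapsto G_{\tau v}z$, $\tau\in[0,1]$, have speed $\lesssim t$, and the $G_{\tau v}$ are uniformly bi-Lipschitz. By \eqref{eq_growth},
\[
\int_B|f\circ G_v-f|^p\lesssim t^p\int_{M\cap B(y,C't)}|df|^p\lesssim t^{N+\kappa p}\lesssim t^{\kappa p}\vol B .
\]
H\"older's inequality now yields \eqref{eq_mean}.

\smallskip
\noindent{\bf Step 3.} By $(V_N)$, we may apply \eqref{eq_mean} with $B=B_M(y,t/2)$ to both $f_t(y)$ and $f_{t/2}(y)$. Hence $|f_t(y)-f_{t/2}(y)|\lesssim t^\kappa$. Since $f_t(y)\to f(y)$ as $t\to0$, summing over dyadic radii gives $|f_r(y)-f(y)|\lesssim r^\kappa$. Taking $B=B_M(x,r)$, we also get $|f_r(x)-f_r(y)|\lesssim r^\kappa$. Thus $|f(x)-f(y)|\lesssim r^\kappa$ for all $y\in B_M(x,r)$, which proves $(\mathrm A_i)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro_N}}\label{sect_N}
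(i) By density it is enough to consider points $x$ in an $m$-cell. Use on it the coordinates $\nu_k=(1+e^{-u_k})^{-1}\in(0,1)$. By Lemma \ref{lem_cell} (ii), the length element is $\lesssim|d\nu|$ and the volume element is $\gtrsim e^{-C|u|}d\nu$. So $B_M(x,r)$ contains a $\nu$-cube of side $\sim r$ at distance $\gtrsim r$ from the boundary of $(0,1)^m$. On this cube $|u|\lesssim1+\log(1/r)$, so its volume in $M$ is $\gtrsim r^N$ for a fixed $N$.

(ii) For smooth $f$ and $N<p<\infty$, Theorem \ref{thm_morrey} with $\kappa=1-N/p$ gives $|f(x)-f(y)|\lesssim|df|_p$ for $y\in B_M(x,1)$. Averaging in $y$ gives $|f|_\infty\lesssim\|f\|_p$, and smooth functions are dense in $W^{1,p}(M)$. Conversely, the inclusion is continuous by the closed graph theorem. Applied to $f=\max(r-d_M(x,\cdot),0)$, it gives $r^p\lesssim\vol B_M(x,r)$.

(iii) For bounded mean curvature, the Michael--Simon inequality \cite{MS} reads $|g|_{m/(m-1)}\lesssim\|g\|_1$ for Lipschitz $g$ with compact support in $M$. Apply it to $\chi_{m-1,\eta}f$, with the last function $f$, and let $\eta\to0$ using \eqref{eq_cutoff}. For $D(r)=r^{-m}\vol B_M(x,r)$ we obtain $D(r)\ge c\,D(r/2)^{1-1/m}$. As $D$ has a positive limit at $0$, iterating gives $D(r)\ge c^m$. \qed

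\section{Operators on $L^p$ forms}\label{sect_op}

In this section we assume $(V_N)$ and $1\le p<\infty$. Forms take values in a fixed flat Euclidean line bundle, either the trivial one or the orientation bundle. The parameter space of the $G_{\lambda,v}$ is contractible and $G_{1,0}=Id$. So these maps lift canonically to isometries of the bundle, and pull-backs make sense.

Call a form \emph{flat} if it is locally bounded on $M$ and has a locally bounded weak differential. Let $h:[a,b]\times M\to M$ be Lipschitz, and suppose that the preimage of a null set under each $h_\tau$ is null. For flat $\omega$, put $\mathcal H\omega=\int_a^b\iota_{\pa_\tau}h^*\omega\,d\tau$. Then
\begin{equation}\label{eq_hom}
dh_\tau^*\omega=h_\tau^*d\omega,\qquad h_b^*\omega-h_a^*\omega=d\mathcal H\omega+\mathcal Hd\omega .
\end{equation}
For smooth $\omega$ these are the classical formulas for Lipschitz maps. For flat $\omega$, take smooth forms converging to $\omega$ almost everywhere and locally boundedly, together with their differentials, and use dominated convergence. All the $G_{\lambda,v}$ satisfy the condition on null sets, since they preserve the cells and are locally bi-Lipschitz on each of them.

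\subsection{The averaging operator}
We average over the translations $G_v$, as in de Rham's regularization \cite{dR}. Fix a smooth $\psi\ge0$ supported in $(-1,1)^n$ with integral $1$. For a smooth form $\omega$, set
\[
R\omega=\int\psi(v)\,G_v^*\omega\,dv,\qquad A\omega=\int\psi(v)\,\mathcal H_v\omega\,dv,
\]
where $\mathcal H_v$ is the operator of the homotopy $G_{\tau v}$, $\tau\in[0,1]$. By Lemma \ref{lem_G} and \eqref{eq_hom},
\begin{equation}\label{eq_R}
dR=Rd,\qquad R-Id=dA+Ad,\qquad|R\omega|_p+|A\omega|_p\lesssim|\omega|_p .
\end{equation}

Let $\omega$ have degree $j\ge1$. For $|I|=j$ and any $x\in M$, let $\omega_I(v,x)$ be the coefficient of $dv_I$ in the pull-back of $\omega$ by $v\mapsto G_vx$, and put
\[
f_I(x)=\int\psi(v)\,\omega_I(v,x)\,dv .
\]
Since $G_v$ is a translation in the coordinates $u$, on every cell $\sigma\subset M$ we have
\begin{equation}\label{eq_coeff}
\int\psi(v)\,G_v^*(\omega_{|\sigma})\,dv=\sum_{I\subset I(\sigma)}f_I\,du_I .
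\end{equation}
In particular, the $f_I$ are the coefficients of $R\omega$ on the $m$-cells. They are defined on the whole of $M$, so Theorem \ref{thm_morrey} can be applied to them once their derivatives are estimated. Set
\[
g=|\omega|+|d\omega|,\qquad\bar g(x)=\Big(\int_{[-1,1]^n}g(G_vx)^p\,dv\Big)^{1/p}.
\]

\begin{lem}\label{lem_fI}
Each $f_I$ is locally Lipschitz on $M$, and almost everywhere
\[
|f_I|\lesssim\ell_I\,\bar g,\qquad|df_I|\lesssim\sum_{k\in I}\ell_{I\setminus k}\,\bar g .
\]
\end{lem}

\begin{proof}
Jacobian minors are weak-$*$ continuous under uniform convergence of uniformly Lipschitz maps, so $f_I$ is continuous. Let $\Psi(v,x)=G_vx$ and write $\Psi^*\omega=\sum_Jdv_J\wedge\omega_J$, where $\omega_J$ is a $(j-|J|)$-form on $M$ depending on $v$. Use the same notation for $d\omega$. By Lemma \ref{lem_G}, for $v\in[-1,1]^n$,
\[
|\omega_J|+|(d\omega)_J|\lesssim\ell_J(x)\,g(G_vx).
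\]
This gives the first estimate. The $dv_I$ component of the identity $d\Psi^*\omega=\Psi^*d\omega$ reads
\[
(d\omega)_I=\pm d_x\omega_I+\sum_{k\in I}\pm\pa_{v_k}\omega_{I\setminus k}
\]
in the sense of distributions. Integrating against $\psi$, we get
\[
df_I=\pm\int\psi\,(d\omega)_I\,dv+\sum_{k\in I}\pm\int\pa_k\psi\;\omega_{I\setminus k}\,dv .
\]
As $\ell_I\lesssim\ell_{I\setminus k}$, the second estimate follows. In particular $df_I$ is locally bounded.
\end{proof}

\begin{pro}\label{pro_key}
Let $x\in M$ and $I\subset E\subset\{1,\dots,n\}$, with $|I|=j$ and $|E|=i$. Assume that $r:=\min_{k\in E}\ell_k(x)>0$ and $p>N-i$. Then
\[
|f_I(x)|\lesssim\ell_I(x)\,\big(\ell_E(x)\,r^{N-i}\big)^{-1/p}\,|g|_{L^p(W)},
\]
where $W=\{y\in M:\ell_k(y)\le C(\ell_k(x)+r)\text{ for all }k\}$.
\end{pro}

\begin{proof}
Let $U=M\cap B(x,cr)$, with $c$ small. For $C$ large, $G_vU\subset W$ for all $v\in[-1,1]^n$. Put $\Theta=\ell_E(x)^{-1/p}|g|_{L^p(W)}$.

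Let $B\subset U$ be measurable, of diameter at most $2t$. If $G_{-v}y\in B$, then $u_k(y)-v_k\in u_k(B)$ for $k\in E$. By Lemma \ref{lem_cell} (i), $u_k(B)$ has diameter $\lesssim t/\ell_k(x)$. A change of variables and Fubini's theorem therefore give
\begin{equation}\label{eq_gbar}
\int_B\bar g^{\,p}\lesssim\int_Wg(y)^p\,\big|\{v\in[-1,1]^n:G_{-v}y\in B\}\big|\,dy\lesssim t^i\,\Theta^p .
\end{equation}

Let $f$ be the product of $|f_I|$ with a $C/r$-Lipschitz cut-off function supported in $B(x,cr)$ and equal to $1$ on $B(x,cr/2)$. By Lemma \ref{lem_fI}, $|df|\lesssim r^{-1}\ell_I(x)\,\bar g$ on $U$. Set $\kappa=1-(N-i)/p$. Then $0<\kappa\le1$, because $i\le m\le N$, and $N-p+\kappa p=i$. So \eqref{eq_gbar} shows that \eqref{eq_growth} holds for $f$ after division by a constant multiple of $r^{-1}\ell_I(x)\Theta$. By Theorem \ref{thm_morrey},
\[
|f(x)-f(y)|\lesssim r^{\kappa-1}\ell_I(x)\,\Theta=r^{(i-N)/p}\ell_I(x)\,\Theta\qquad\text{for }y\in B_M(x,cr/2).
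\]
By Lemma \ref{lem_fI}, \eqref{eq_gbar} and $(V_N)$, the mean of $f^p$ over this ball is $\lesssim r^{i-N}\ell_I(x)^p\Theta^p$. The two estimates give the required bound on $f(x)=|f_I(x)|$.
\end{proof}

Suppose now that $p>N-j+1$ and take $E=I$. Since the $\ell_k$ are bounded, $r\gtrsim\ell_I(x)$, and the proposition gives
\begin{equation}\label{eq_holder}
|f_I|\lesssim\ell_I^{\,\theta}\,\|\omega\|_p,\qquad\text{where }\ \theta=1-\frac{N-j+1}p\in(0,1).
\end{equation}
For $N=m$, the threshold $m-j+1$ is the one that appears in the integration of Sobolev forms over $j$-dimensional surfaces by Gol'dshtein, Kuz'minov and Shvedov \cite{GKS}.

\subsection{The dilation operator and its $L^p$ bounds}
The form $R\omega$ would be bounded if \eqref{eq_holder} held with $\theta=1$. Pulling back by $F_\Lambda$ multiplies this exponent by $\Lambda$. Given $\Lambda\ge1$, let $K$ be the operator of the homotopy $F_\lambda$, $\lambda\in[1,\Lambda]$, and define on smooth forms
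\[
T=F_\Lambda^*R,\qquad S=A+KR .
\]
By \eqref{eq_hom} and \eqref{eq_R}, these operators produce flat forms, and
\begin{equation}\label{eq_TS}
dT=Td,\qquad T-Id=dS+Sd .
\end{equation}
They preserve compactness of supports in $M$, since the $G_{\lambda,v}$ form a continuous family of maps of the compact set $P$ preserving both $M$ and $P\setminus M$.

\begin{thm}\label{thm_op}
Let $1\le j\le m$, $N-j+1<p<\infty$ and $\Lambda\ge1/\theta$. For every $\omega\in\Omega_p^j(M)$,
\[
|T\omega|_\infty+|S\omega|_p\lesssim\|\omega\|_p .
\]
\end{thm}

\begin{proof}
It suffices to work on one $m$-cell $\sigma\subset M$, in the coordinates $u\in\R^m$. For $J\subset I(\sigma)$, put
\[
\varphi_J=\sum_{k\in J}\varphi_k,\qquad\varphi=\varphi_{I(\sigma)},\qquad w_J=\varphi_J-\varphi/p .
\]
These functions are positively homogeneous, and $\varphi(u)\ge|u|$. By Lemma \ref{lem_cell} (ii), a form $\alpha=\sum\alpha_Jdu_J$ satisfies
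\[
|\alpha|\sim\sum_Je^{\varphi_J}|\alpha_J|,\qquad|\alpha|_{L^p(\sigma)}\sim\sum_J|e^{w_J}\alpha_J|_{L^p(\R^m,du)} .
\]

The coefficients of $T\omega$ are $\Lambda^jf_I(\Lambda u)$. By \eqref{eq_holder}, they are
$\lesssim e^{-\Lambda\theta\varphi_I(u)}\|\omega\|_p\le e^{-\varphi_I(u)}\|\omega\|_p$. This bounds $|T\omega|_\infty$.

In view of \eqref{eq_R}, it remains to estimate $\alpha=KR\omega$. Its coefficients, for $|J|=j-1$, are
\[
\alpha_J(u)=\sum_{k\in I(\sigma)\setminus J}\pm\,u_k\int_1^\Lambda f_{J\cup k}(\lambda u)\,\lambda^{j-1}d\lambda .
\]
We split $\R^m$ according to the sign of $w_J$.

Where $w_J(u)\ge0$, homogeneity gives $w_J(u)\le w_J(\lambda u)$ for $\lambda\ge1$. Also $|u_k|\le\varphi_k(u)\le e^{\varphi_k(\lambda u)}$. Hence
\[
e^{w_J(u)}|\alpha_J(u)|\lesssim\sum_k\int_1^\Lambda\big(e^{w_{J\cup k}}|f_{J\cup k}|\big)(\lambda u)\,d\lambda .
\]
By Minkowski's inequality, the $L^p(du)$ norm of the right-hand side is $\lesssim|R\omega|_p\lesssim|\omega|_p$.

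Where $w_J(u)<0$, we use \eqref{eq_holder} instead. As $|u_k|e^{-\theta\varphi_k}$ is bounded, it gives $|\alpha_J|\lesssim e^{-\theta\varphi_J}\|\omega\|_p$. On this set $w_J\le\theta w_J$, so that
\[
e^{w_J}|\alpha_J|\lesssim e^{\theta(w_J-\varphi_J)}\|\omega\|_p=e^{-\theta\varphi/p}\|\omega\|_p\le e^{-\theta|u|/p}\|\omega\|_p .
\]
The last function belongs to $L^p(du)$, which completes the proof.
\end{proof}

\section{Proof of the de Rham theorems}\label{sect_proof}

We denote by $q$ the H\"older conjugate of $p$. Let $\D^i$ be the space of smooth compactly supported $i$-forms on $M$ with values in the orientation bundle. In degree $0$, the cohomology of each of our complexes of forms is the space of locally constant functions, so we only consider $j\ge1$.

\subsection{The case of small $p$}
\begin{proof}[Proof of Theorem \ref{thm_small}]
By (H2) we may assume $p>1$. The hypothesis on $p$ means that $q>N-m+k+1$. So, for $\Lambda$ large, Theorem \ref{thm_op} applies with the exponent $q$ in all degrees $i\ge m-k$.

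\emph{Surjectivity for $j\le k$.} By (H2), a class in $H^j(M)$ is represented by a closed form $\omega\in\Omega^j_1(M)$. If $\beta\in\D^{m-j}$ is closed, then $\beta=T\beta-dS\beta$, and $S\beta$ has compact support. Hence
\[
\Big|\int_M\omega\wedge\beta\Big|=\Big|\int_M\omega\wedge T\beta\Big|\lesssim|\omega|_1|\beta|_q .
\]
By the Hahn--Banach theorem, some $L^p$ form $\omega'$ has the same integrals as $\omega$ against all closed $\beta\in\D^{m-j}$. Taking $\beta$ exact shows that $\omega'$ is weakly closed. By (H1), we may make it smooth by adding an exact form. Then $\omega-\omega'$ is exact, by de Rham duality on the manifold $M$.

\emph{Injectivity for $j\le k+1$.} Let $\omega\in\Omega^j_p(M)$ be exact on $M$. By (H2), $\omega=d\alpha$ with $\alpha\in\Omega_1^{j-1}(M)$. For any $\beta\in\D^{m-j}$, \eqref{eq_TS} and integration by parts give
\[
\int_M\omega\wedge\beta=\pm\int_M\alpha\wedge Td\beta-\int_M\omega\wedge Sd\beta .
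\]
The form $d\beta$ is closed, of degree $m-j+1\ge m-k$. By Theorem \ref{thm_op},
\[
\Big|\int_M\omega\wedge\beta\Big|\lesssim(|\alpha|_1+|\omega|_p)\,|d\beta|_q .
\]
By Hahn--Banach, $\omega$ is the weak differential of an $L^p$ form. By (H1), its class in $H^j_p(M)$ is zero.

For the last assertion take $k=m-1$. The map is always onto in degree $m$, since only the compact components of $M$ contribute to $H^m(M)$.
\end{proof}

\subsection{The case of large $p$}
We now assume $(V_N)$ and $\dim\delta M\le m-2$. To reach the endpoint $p=p_j$, we prove injectivity through a Stokes formula.

\begin{lem}\label{lem_stokes}
Let $2\le j\le m$, and let $\zeta$ be an allowable $j$-chain with $|\pa\zeta|\subset M$. If $\alpha\in\Omega^{j-1}_{p_j}(M)$ and $d\alpha$ is bounded, then $\int_\zeta d\alpha=\int_{\pa\zeta}\alpha$.
\end{lem}

\begin{proof}
Write $p=p_j$. Take a subanalytic triangulation of $|\zeta|$ such that $\zeta$ has constant multiplicity on each open $j$-simplex, and choose the tower so that all open simplices are unions of cells. As a current, $\zeta$ is then a linear combination of oriented $j$-cells contained in $M$. It is therefore invariant under every $G_v$.

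Let $\chi_\eta=\chi_{j-1,\eta}$ and $\chi_\eta^v=\chi_\eta\circ G_{-v}$, for $v\in[-1,1]^n$. The function $\chi_\eta^v$ vanishes near the cells of dimension at most $j-2$. So its support meets $|\zeta|$ in a compact subset of $M$. Stokes' formula for subanalytic chains, which extends to Lipschitz coefficients by smoothing, gives
\begin{equation}\label{eq_stokes}
\int_{\pa\zeta}\chi_\eta^v\,\alpha-\int_\zeta\chi_\eta^v\,d\alpha=\int_\zeta d\chi_\eta^v\wedge\alpha=\int_\zeta d\chi_\eta\wedge G_v^*\alpha .
\end{equation}
As $\eta\to0$, $\chi_\eta^v\to1$ on the cells of dimension at least $j-1$. So the left-hand side tends to $\int_{\pa\zeta}\alpha-\int_\zeta d\alpha$, boundedly in $v$.

If $j=m$, then $p=2$ and we take $v=0$. By \eqref{eq_cutoff}, the right-hand side is at most a constant times the $L^2$ norm of $\alpha$ on $\{s_{m-1}\le2\eta\}$, which tends to $0$.

If $j<m$, then $N-j=p-2$, and we average \eqref{eq_stokes} against $\psi(v)\,dv$. By \eqref{eq_coeff}, the right-hand side becomes a linear combination of the integrals
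\[
Z_\sigma=\int_\sigma d\chi_\eta\wedge\sum_{|I|=j-1}f_I\,du_I,
\]
where $\sigma$ is a $j$-cell and the $f_I$ are associated with $\alpha$. Apply Proposition \ref{pro_key} with $E=I(\sigma)$ at a point of $\sigma$ where $\eta\le s_{j-1}\le2\eta$. There $r=s_j\le2\eta$, so $W\subset\{s_{j-1}\le C'\eta\}$. We obtain
\[
|f_I|/\ell_I\lesssim(s_1\cdots s_{j-1})^{-1/p}\,s_j^{1/p-1}\,\ep(\eta),
\]
where $\ep(\eta)$ is the $L^p$ norm of $|\alpha|+|d\alpha|$ on $M\cap\{s_{j-1}\le C'\eta\}$. These sets shrink to a null set, so $\ep(\eta)\to0$. Since $|du_I|\sim1/\ell_I$, $|d\chi_\eta|\lesssim1/\eta$ and $p>1$, Lemma \ref{lem_cell} (iii) yields
\[
|Z_\sigma|\lesssim\frac{\ep(\eta)}\eta\Big(\int_0^Cy^{-1/p}dy\Big)^{j-2}\int_\eta^{2\eta}y^{-1/p}dy\int_0^{2\eta}y^{1/p-1}dy\lesssim\ep(\eta).
\]
Letting $\eta\to0$ proves the lemma.
\end{proof}

The degrees $1$ and $m$ require one more observation.

\begin{lem}\label{lem_poinc}
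Let $1\le p<\infty$. There is a compact set $Q\subset M$ such that $|f|_p\lesssim|df|_p+|f|_{L^p(Q)}$ for every smooth function, or section of the orientation bundle, $f$.
\end{lem}

\begin{proof}
Each $m$-cell $\sigma\subset M$ is bi-Lipschitz homeomorphic to a bounded connected open subanalytic subset of $\R^m$: compose $H$ with the projection onto the coordinates in $I(\sigma)$. By (S4), the inequality holds on $\sigma$ for the bounded functions $\min(|f|,t)$, with $Q$ a small closed ball in $\sigma$. Let $t\to\infty$ and sum over the cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Let $p_j\le p<\infty$.

\emph{Injectivity.} Let $\omega\in\Omega^j_\infty(M)$ be equal to $d\alpha$ with $\alpha\in\Omega_p^{j-1}(M)$. Its integral over every allowable $j$-cycle vanishes. For $j\ge2$ this is Lemma \ref{lem_stokes}, and for $j=1$ it holds because such cycles lie in $M$. By (H3), the class of $\omega$ in $H^j_\infty(M)$ is zero.

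\emph{Surjectivity for $2\le j<m$.} Here $p>N-j+1$. If $\omega\in\Omega_p^j(M)$ is closed, then $\omega=T\omega-dS\omega$. By Theorem \ref{thm_op}, $T\omega$ is a bounded closed form and $S\omega$ is $L^p$. We conclude by (H1).

\emph{Surjectivity for $j=1$.} Let $\omega\in\Omega^1_p(M)$ be closed. The boundary of an allowable $2$-chain lies in $M$, and $p\ge p_2$. By Lemma \ref{lem_stokes}, the periods of $\omega$ define an element of $I^\bt H^1(X)$. By (H3), some closed $\omega'\in\Omega^1_\infty(M)$ has the same periods. All subanalytic loops in $M$ are allowable, so $\omega-\omega'=df$ for a smooth function $f$. By Lemma \ref{lem_poinc}, $f$ is $L^p$.

\emph{Surjectivity for $j=m$.} Let $Z$ be the finite-dimensional space of locally constant sections of the orientation bundle. We claim that
\[
\inf_{z\in Z}|\beta-z|_q\lesssim|d\beta|_q\qquad\text{for }\beta\in\D^0 .
\]
Otherwise there are smooth sections $\beta_i$ of $L^q$ norm $1$, at distance $1$ from $Z$, with $|d\beta_i|_q\to0$. By Rellich's theorem, a subsequence converges in $L^q_{loc}$ to some $z\in Z$. By Lemma \ref{lem_poinc}, it converges to $z$ in $L^q$, a contradiction.

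Given $\omega\in\Omega_p^m(M)$, subtract a smooth compactly supported form so that $\int_Mz\,\omega=0$ for all $z\in Z$. The claim then gives $|\int_M\beta\,\omega|\lesssim|\omega|_p|d\beta|_q$ for $\beta\in\D^0$. By Hahn--Banach and (H1), the class of $\omega$ in $H^m_p(M)$ is zero.

The last assertion of the theorem holds because $p_j\le N$ for all $j$.
\end{proof}

\subsection{Examples}
We finish by proving Theorem \ref{thm_sharp}. The examples are products of tori with doubled horns, and the computations are of the kind made in \cite{C,Y}. Let $\varrho(t)=t(1-t)$, and let $\mathbb T^i\subset\R^{2i}$ be the standard torus. Fix a smooth function $\phi$ on $(0,1)$ equal to $0$ near $0$ and to $1$ near $1$.

Given integers $n_i\ge1$ and rational numbers $\beta_i\ge1$, consider the semialgebraic manifold
\[
\Sigma=\Big\{(t,y_1,\dots,y_l)\in(0,1)\times\prod_i\R^{n_i+1}:|y_i|=\varrho(t)^{\beta_i}\Big\}.
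\]
Its frontier consists of two points, and its metric is $\sim dt^2+\sum_i\varrho^{2\beta_i}g_{S^{n_i}}$. Starting from any point, one reaches a point where $\varrho\gtrsim r$ by moving a distance at most $r/2$ in the variable $t$. So an inner ball of radius $r\le1$ has volume $\gtrsim r\prod_ir^{n_i\beta_i}$. Consequently $\Sigma\times\mathbb T^a$ satisfies $(V_{N'})$ with $N'=1+\sum_in_i\beta_i+a$, and its frontier has codimension at least two.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
(i) Take one sphere, of dimension $k$, with exponent $\beta=(N-m+k)/k$, and let $M=\Sigma\times\mathbb T^{m-k-1}$. It satisfies $(V_N)$. It is enough to rule out $L^p$ representatives and primitives for $p=1+\frac1{N-m+k}$, that is, when $k\beta(p-1)=1$.

Suppose that a smooth $k$-form $\alpha$ has the same integral $\Pi$ over all the spheres $\{t\}\times S^k\times\{z\}$ with $t<t_0$. H\"older's inequality on each sphere gives
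\[
|\alpha|_p^p\gtrsim|\Pi|^p\int_0^{t_0}t^{-k\beta(p-1)}dt .
\]
The integral diverges, so $\Pi=0$ if $\alpha$ is $L^p$. The same holds near $t=1$.

Let $\varpi$ be the pull-back to $M$ of a volume form of $S^k$ with integral $1$. By the above, its class has no $L^p$ representative. The form $d(\phi\varpi)$ is bounded and exact. Any smooth primitive of it has constant periods $\Pi$ near $t=0$ and $\Pi+1$ near $t=1$, so it is not $L^p$. Hence surjectivity fails in degree $k$ and injectivity fails in degree $k+1$.

(ii) Let $2\le j\le m$. Take a circle with exponent $1$ and angular coordinate $\vartheta$. If $j<m$, add a sphere of dimension $m-j$ with exponent $(N-j)/(m-j)$. Then $M=\Sigma\times\mathbb T^{j-2}$ has dimension $m$ and satisfies $(V_N)$, and its volume density is $\sim\varrho^{\,p_j-1}$. Since $|d\vartheta|\sim1/\varrho$, the form $d\vartheta$ is $L^p$ for all $p<p_j$.

Let $\tau$ be the volume form of the torus. The bounded form $\omega=d(\phi\,d\vartheta\wedge\tau)$ is then zero in $H^j_p(M)$ for all $p<p_j$. Fix a direction in the second sphere, if there is one, and integrate $\omega$ over $[\ep,1-\ep]\times S^1\times\mathbb T^{j-2}$. For small $\ep$ the result is $2\pi\vol\mathbb T^{j-2}$, whereas the boundary of this cylinder has volume $O(\ep)$. So $\omega$ has no bounded primitive, and $H^j_\infty(M)\to H^j_p(M)$ is not injective.

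For degree $1$, use the manifold just built for $j=2$. The closed form $d\vartheta$ is $L^p$ for $p<p_2=p_1$, and it has period $2\pi$ on arbitrarily short circles. It is therefore not cohomologous to a bounded form, and $H^1_\infty(M)\to H^1_p(M)$ is not onto.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 91--146.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{GKS} V. M. Gol'dshtein, V. I. Kuz'minov, I. A. Shvedov, \emph{Integration of differential forms of the classes $W^*_{p,q}$}, Siberian Math. J. 23 (1982), 640--653.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

\bibitem{MS} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

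\bibitem{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{dR} G. de Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem{Sh} L. Shartser, \emph{On $L^p$ inequality for differential forms and $L^p$ cohomology of a semialgebraic set for $p\gg1$}, arXiv:1107.0240.

\bibitem{VV} A. Valette, G. Valette, \emph{Poincar\'e inequality on subanalytic sets}, arXiv:2010.11529.

\bibitem{Vlt} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005), 953--979.

\bibitem{Vinf} G. Valette, \emph{$L^\infty$ cohomology is intersection cohomology}, Adv. Math. 231 (2012), 1818--1842; arXiv:0912.0713.

\bibitem{V1} G. Valette, \emph{$L^1$ cohomology of bounded subanalytic manifolds}, arXiv:1011.2023.

\bibitem{V} G. Valette, \emph{Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces}, arXiv:2001.05186.

\bibitem{Vreg} G. Valette, \emph{Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures}, arXiv:2110.05759.

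\bibitem{Vhodge} G. Valette, \emph{$L^p$ Hodge theory for bounded subanalytic manifolds}, arXiv:2405.17215.

\bibitem{Y} B. Youssin, \emph{$L^p$ cohomology of cones and horns}, J. Differential Geom. 39 (1994), 559--603.

\end{thebibliography}

\end{document}
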